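# Supersymmetry and coherence of hopping between t–J chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two dilute $t$–$J$ chains with $J=2t$ exchange their electrons in coherent oscillations, with an error bound independent of their length. The effect comes from supersymmetry, and it persists in supersymmetric chains that are not integrable. For fixed $0<J<2t$, a finite fraction of the hopping stays incoherent at low density. At the integrable point $J=0$ the answer depends on the ground state that is prepared. The hopping is fully coherent for the polarized state, while its coherent weight vanishes at every density for the singlet selected by $J\to0^+$.

---

The coherence of hopping between correlated chains has been debated since Clarke, Strong and Anderson [1] argued that a relevant transverse hopping $t_\perp$ need not produce oscillations. Mila and Poilblanc [2] tested this idea by diagonalizing a $2\times16$ $t$–$J$ ladder with eight electrons. The return probability $P(\tau)$ oscillated clearly at $J=0$ and $J=2t$, and weakly or not at all at their other couplings. They proposed integrability as the cause. Clarke and Strong [3] objected that $P(\tau)$ is exponentially small in a long system, and that the difference between the populations of the chains is the better probe. The reply maintained that integrability controls the intensity of the oscillations at macroscopic imbalance. Other work has treated small ladders numerically [4] or solved simplified two-chain models [5]. We know of no proof, uniform in the length, that the $t$–$J$ ladder is coherent at $J=2t$.

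In this Letter we give such a proof at low density, and we show that the couplings $0<J<2t$ and $J=0$ behave differently. Each chain is a ring of $L$ sites with antiperiodic boundary conditions, and we set $t=1$. Let $c_{x\sigma}$ be the electron operator with double occupancy excluded, and let $Q_{xy}=\frac14n_xn_y-\vec S_x\cdot\vec S_y$ be the projector on a singlet. Let $\Pi_{xy}$ be the unitary that exchanges the contents of two sites, so that $\Pi_{xy}c_{x\sigma}\Pi_{xy}=c_{y\sigma}$. With $D_{xy\sigma}=c_{x\sigma}-c_{y\sigma}$,

$$\sum_\sigma D_{xy\sigma}^\dagger D_{xy\sigma}=1-\Pi_{xy}+2Q_{xy}. \tag{1}$$

The Hamiltonians of one chain and of the ladder are

$$h=\sum_x\big[(1-\Pi_{x,x+1})+t_2(1-\Pi_{x,x+2})+\gamma Q_{x,x+1}\big],\qquad \gamma=2-J,$$

$$H=H_0-t_\perp(B+B^\dagger),\qquad H_0=h_1+h_2,\qquad B=\sum_{x\sigma}c^\dagger_{2x\sigma}c_{1x\sigma}, \tag{2}$$

with $0\le J\le2$ and $0\le t_2\le1$. For $t_2=0$, $h$ is the standard $t$–$J$ chain up to a chemical potential. For $\gamma=0$ it is supersymmetric [6] at every $t_2$. It is not integrable for $t_2>0$: its hole-free sector is then a Heisenberg chain with second-neighbour exchange, which has no nontrivial local conserved quantity [7].

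We prepare $N=\rho L$ electrons in a ground state $\Omega$ of chain 1, leave chain 2 empty, and follow $m(\tau)=\langle N_1-N_2\rangle/N$. To second order in $t_\perp$,

$$1-m=2t_\perp^2\tau^2Z_\tau,\qquad 1-P=Nt_\perp^2\tau^2Z_\tau,\qquad Z_\tau=\frac1N\Big\|\frac1\tau\int_0^\tau B(u)\Omega\,du\Big\|^2, \tag{3}$$

where $B(u)=e^{iH_0u}Be^{-iH_0u}$. Free electrons have $m=\cos2t_\perp\tau$ and $Z_\tau=1$. The value of $Z_\tau$ at long times is the coherent weight, which measures the degeneracy of perturbation theory discussed in Refs. [1,3].

Three cases arise. In the last two, $t_2=0$ and $N$ is a multiple of 4, as in Ref. [2].

**i)** *Let $\kappa=\max(\rho,\sqrt{t_\perp})$. There is an absolute constant $C$ such that, for all $L$, $N\ge2$ and $\tau\ge0$,*

$$|m(\tau)-\cos2t_\perp\tau|\le C\,\kappa^2\tau\,(\kappa+\gamma/\kappa)^{2/7}. \tag{4}$$

*The same bound holds, with $m(0)\cos2t_\perp\tau$, for a lowest state with any given $N_1$ and $N_2$.*

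At $J=2$ the oscillation is therefore asymptotically perfect whenever $\rho^{16/7}\ll t_\perp\ll1$. This includes values of $t_\perp$ far below the Fermi energy, which is of order $\rho^2$. For $t_\perp\sim\rho^2$ the oscillation survives for at least of order $\rho^{-2/7}$ periods, and coherence extends to the window $0\le2-J\ll\rho$.

**ii)** *For each $0<J<2$ there are constants $\delta,\rho_0,C>0$ such that, for $\rho<\rho_0$,*

$$\limsup_{L\to\infty}Z_\tau\le1-\delta+C(\rho^2\tau)^{-2}. \tag{5}$$

*If instead $N$ is fixed, $L\to\infty$ and $t_\perp=\lambda\rho^2$ with $\lambda>0$ small enough, then $m(\tau)-\cos2t_\perp\tau$ does not tend to zero on the first period.*

In the latter limit, i) and ii) show that $J=2$ is the only point of $0<J\le2$ where the free oscillation is recovered.

**iii)** *Let $J=0$ and $0<\rho\le1$. Let $\Omega=\Phi\otimes\chi$ be the Ogata–Shiba state [8], where $\Phi$ is the spinless Fermi sea and $\chi$ is the Heisenberg ground state of the ordered spins. Then*

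$$\limsup_{L\to\infty}Z_\tau\le C_\rho(\log\tau)^{-1/4}\qquad(\tau\ge2), \tag{6}$$

*and, to all orders in $t_\perp$,*

$$\limsup_{t_\perp\to0}\ \limsup_{L\to\infty}\ \big[1-m(s/t_\perp)\big]=o(s^2)\qquad(s\to0). \tag{7}$$

A free oscillation would give $2s^2$ in Eq. (7). The polarized state $\Phi\otimes|{\uparrow\cdots\uparrow}\rangle$ is also a ground state at $J=0$. It evolves as free fermions, so for that state $m=\cos2t_\perp\tau$ exactly.

In the proofs we suppress spin indices and their sums where possible, and we write $c(f)=\sum_xf_xc_x$. The annihilation operators anticommute among themselves, and

$$\{c_{x\sigma},c^\dagger_{y\sigma'}\}=\delta_{xy}(\delta_{\sigma\sigma'}+X_{x\sigma\sigma'}),\qquad X_{x\sigma\sigma'}=c^\dagger_{x\sigma'}c_{x\sigma}-\delta_{\sigma\sigma'}n_x. \tag{8}$$

Thus $X_x=n_xX_xn_x$ and $\|c(f)\|\le\|f\|_2$.

We begin with i). A polarized Fermi sea has energy at most $C\rho^2N$, so the same is true of the initial state. Since $H$ is conserved and $|\langle B+B^\dagger\rangle|\le N$, the state $\psi$ at any time satisfies

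$$\langle H_0\rangle\le C\kappa^2N. \tag{9}$$

Every term of $H_0$ is positive, and Eq. (9) is all that we need to know about $\psi$.

Supersymmetry enters through one identity. The operator $\Pi_{xy}$ commutes with $c_x+c_y$ and anticommutes with $D_{xy}$, so

$$[1-\Pi_{xy},c(f)]=(f_x-f_y)\big[-D_{xy}+(1-\Pi_{xy})D_{xy}\big]. \tag{10}$$

The first term is the free evolution. The second contains both a gradient of $f$ and the local energy $1-\Pi_{xy}$. To exploit this we smooth $B$ over an integer length $\ell\le L/2$. Put

$$F_x(y)=\ell^{-2}(\ell-|x-y|)_+,\qquad \Gamma_{ab}=\sum_xc^\dagger_{ax}c_b(F_x),\qquad \Gamma=\Gamma_{21}.$$

We need three estimates.

The first says that smoothing changes little. Summing over all intervals $I$ of $\ell$ sites,

$$\sum_xc^\dagger_{ax}c_{bx}-\Gamma_{ab}=\ell^{-2}\sum_I\sum_{x<y\in I}D^\dagger_{a,xy}D_{b,xy}. \tag{11}$$

If $I$ contains $n$ electrons of one chain, positivity of their squared total spin gives $\sum_{x<y}Q_{xy}\le n(n+2)/8$. There are $n(n-1)/2$ pairs in all, and $1-\Pi_{xy}\ge2(n_xn_y-Q_{xy})$. Hence

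$$\sum_{x<y\in I}Q_{xy}\le\frac n2+\frac16\sum_{x<y\in I}(1-\Pi_{xy}).$$

Now $\Pi_{xy}$ is a product of adjacent exchanges in which each bond occurs at most twice. The triangle and Cauchy–Schwarz inequalities give $\langle1-\Pi_{xy}\rangle\le4\ell\sum_{b\subset I}\langle1-\Pi_b\rangle$, where $b$ runs over nearest-neighbour bonds. Together with Eqs. (1) and (9), this bounds Eq. (11) for $a=b$. Cauchy–Schwarz bounds it for $a\ne b$. We obtain

$$|\langle B-\Gamma\rangle|+\sum_a\langle N_a-\Gamma_{aa}\rangle\le CN(\ell^{-1}+\ell^2\kappa^2). \tag{12}$$

The second estimate says that $\Gamma$ is almost conserved by $H_0$. In $[H_0,\Gamma]$, the free terms of Eq. (10) cancel between the two chains. Each bond $(x,y)$ of chain 1 leaves the operator

$$c_2(F_x-F_y)^\dagger\,(1-\Pi_{1,xy})\,D_{1,xy},$$

multiplied by $1$ or $t_2$. Its first two factors act on different chains, so $1-\Pi_{1,xy}$ can be moved to the left. Since $\|F_x-F_y\|_2\le C\ell^{-3/2}$, its expectation is at most

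$$C\ell^{-3/2}\,\|(1-\Pi_{1,xy})\psi\|\,\|D_{1,xy}\psi\|.$$

By Eq. (9), the sum over bonds is at most $C\ell^{-3/2}\kappa N$.

For the remaining term of $h$, use $[Q_{xy},c_x]=-n_yc_xQ_{xy}$ and $\|F_x\|_2\le\ell^{-1/2}$. It contributes at most

$$C\gamma\ell^{-1/2}\sum_{|x-y|=1}\|n_{1y}\psi\|\,\|Q_{1,xy}\psi\|\le C\gamma^{1/2}\ell^{-1/2}\kappa N.$$

Chain 2 is treated in the same way, and therefore

$$|\langle[H_0,\Gamma]\rangle|\le CN\kappa\,(\ell^{-3/2}+\gamma^{1/2}\ell^{-1/2}). \tag{13}$$

The third estimate concerns the transverse hopping. We have $[B,\Gamma]=0$, and Eq. (8) gives

$$[B^\dagger,\Gamma]=\Gamma_{11}-\Gamma_{22}+\sum_x\big[c^\dagger_{1x}X_{2x}c_1(F_x)-c_2(F_x)^\dagger X_{1x}c_{2x}\big]. \tag{14}$$

The expectation of the last sum is at most $C\ell^{-1/2}\sum_x\|n_{1x}\psi\|\,\|n_{2x}\psi\|\le C\ell^{-1/2}N$.

Now let $\xi=m-2i\,\mathrm{Im}\langle\Gamma\rangle/N$, so that $\xi(0)=m(0)$. The exact equation $\dot m=4t_\perp\mathrm{Im}\langle B\rangle/N$ and Eqs. (12)–(14) yield

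$$|\dot\xi-2it_\perp\xi|\le C\big[\kappa\ell^{-3/2}+\kappa\gamma^{1/2}\ell^{-1/2}+t_\perp(\ell^{-1/2}+\ell^2\kappa^2)\big]. \tag{15}$$

Put $g=\kappa+\gamma/\kappa$. If $g>1$, Eq. (4) follows from $|\dot m|\le2t_\perp$. Otherwise choose $\ell=\lfloor g^{1/7}/\kappa\rfloor$, which lies between $1$ and $1/\rho\le L/2$. Every term on the right of Eq. (15) is then at most $C\kappa^2g^{2/7}$. Integrating proves i).

We turn to ii), where constants may depend on $J$. The idea is that electrons with too large a momentum cannot hop at constant energy, and that the ground state must contain such electrons.

Label the electrons of a chain from left to right. In the sector $S^z=0$, multiply each basis state by the Marshall sign [9], which is $-1$ raised to the number of down spins with odd labels. All off-diagonal elements of $h$ become non-positive. This includes the hop across the boundary: the antiperiodic and fermionic signs cancel, and the Marshall sign changes by $(-1)^{N/2}=1$.

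By the Perron–Frobenius theorem, the ground state is unique, positive in this basis, and translation invariant. It overlaps $\Phi\otimes\chi$, so it is a singlet. For any fixed positions, two consecutive electrons therefore have $\langle\vec S\cdot\vec S'\rangle\le0$ and form a singlet with probability at least $1/4$. At least half of the gaps between electrons have length at most $2/\rho$. Hence

$$\sum_{0<r\le2/\rho}\langle Q_{0r}\rangle\ge\rho/8. \tag{16}$$

Let $e(\rho)$ be the ground-state energy per site of an infinite chain. The polarized state bounds it from above. Replacing $Q_{x,x+1}$ by $n_xn_{x+1}$ in the exchange term $-JQ_{x,x+1}$ bounds it from below by the energy of an XXZ chain with anisotropy $J/2<1$. Yang and Yang [10] showed that the latter is $\frac{\pi^2}3\rho^3[1+O(\rho)]$ near saturation. Both bounds thus have the same leading term. Since $e$ is convex, any subgradient $\mu$ at $\rho$ satisfies $\mu\le[1+o(1)]\pi^2\rho^2$.

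Pass to an infinite-volume limit of $\Omega$, along a subsequence that realizes the limit superior in Eq. (5). The limit state minimizes the density of $K=h-\mu N$ among translation-invariant states. It is therefore a ground state of $K$ [11], meaning that $\langle a^\dagger[K,a]\rangle\ge0$ for every local $a$ of definite fermion parity. Indeed, if this failed, applying the jump $a$ with small probability on a sparse periodic array would lower the density of $K$. Consequently, removing an electron lowers the energy by at most $\mu$.

Put $q=(1+\delta)\pi\rho$ and $\epsilon_k=2-2\cos k$. In $B\Omega$, the momentum of the electron on chain 2 is distributed as the momentum of an electron in $\Omega$. For small $\rho$, the component with $|k|>q$ has excitation energy at least $\epsilon_q-\mu\ge\delta\rho^2$. Its contribution to $Z_\tau$ is at most $4(\delta\rho^2\tau)^{-2}$. Equation (5) follows once we show that a fraction at least $\delta$ of the electrons have $|k|>q$.

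Suppose that the fraction is smaller. We use canonical fermion operators for this step; their annihilators act on $\Omega$ as the projected ones do. Write $c_x=d_x+\sum_{j\ge1}c^{(j)}_x$, where $d_x$ contains the momenta $|k|\le q$ and $c_x^{(j)}$ contains $2^{j-1}q<|k|\le2^jq$. By Eq. (1), the kinetic energy per site is at most $(1+2/\gamma)e(\rho)\le C\rho^3$. Therefore

$$\|c_x^{(j)}\|\le C(2^j\rho)^{1/2},\qquad \|c_x^{(j)}\Omega\|\le C\rho^{1/2}\min(\delta^{1/2},2^{-j}).$$

Expand a product of two annihilators, and in each term let the factor with larger $j$ act first. For any sites and spins this gives

$$\|(c_xc_y-d_xd_y)\Omega\|\le C\rho\sum_{j\ge1}2^{j/2}\min(\delta^{1/2},2^{-j})\le C\rho\,\delta^{1/4}. \tag{17}$$

The operators $a_{x\sigma}=(\pi/q)^{1/2}d_{x\sigma}$ satisfy

$$\{a_{x\sigma},a^\dagger_{y\sigma}\}=\theta(x-y),\qquad \theta(r)=\frac{\sin qr}{qr}.$$

Since $c_{x\uparrow}c_{x\downarrow}\Omega=0$, Eq. (17) gives $\|a_{x\uparrow}a_{x\downarrow}\Omega\|\le C\delta^{1/4}$. The occupation $\hat n_x=\sum_\sigma a^\dagger_{x\sigma}a_{x\sigma}$ has mean at least $1-2\delta$, so

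$$\|(\hat n_x-1)\Omega\|^2=1-\langle\hat n_x\rangle+2\|a_{x\uparrow}a_{x\downarrow}\Omega\|^2\le C\delta^{1/2}.$$

This is the situation of a half-filled flat band, which forces ferromagnetism [12]. Explicitly,

$$[a_{x\uparrow}a_{x\downarrow},\hat n_y-1]=\theta(x-y)\,(a_{x\uparrow}a_{y\downarrow}-a_{x\downarrow}a_{y\uparrow}).$$

The left side applied to $\Omega$ has norm at most $C\delta^{1/4}$, and the right side annihilates a singlet pair. Using Eq. (17) once more,

$$\langle Q_{0r}\rangle\le C\rho^2\min\big(1,\ \delta^{1/2}\theta(r)^{-2}\big).$$

The sum in Eq. (16) is then at most $C\rho(\delta^{1/4}+\rho)$. This is a contradiction for small $\delta$ and $\rho$, which proves Eq. (5).

For fixed $N$ the threshold can be obtained directly. The kinetic bound makes the rescaled ground states bounded in $H^1$. Their limits vanish at coincident positions, and $h$ dominates the kinetic energy away from contact. The ground-state energy of $n$ electrons is thus bounded below asymptotically by the impenetrable-boson value $\pi^2n(n^2-1)/3L^2$. The polarized state attains this value for $n=N$. Hence $E_0(N)-E_0(N-1)\le[1+o(1)]\pi^2\rho^2$.

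Now take the band to consist of the $N$ lowest momenta. The preceding argument applies with $a_x=\rho^{-1/2}d_x$ and $\theta(r)=\sin(\pi\rho r)/[N\sin(\pi r/L)]$. The first momentum outside the band is $\pi\rho(1+1/N)$, so

$$Z_\tau\le1-\delta+CN^2(\rho^2\tau)^{-2}.$$

Since $\|B\|\le N$, the remainder in the expansion (3) of $m$ is $O_N(t_\perp^3\tau^3)$, uniformly in $L$. Fixing $\rho^2\tau$ large and then $\lambda$ small completes the proof of ii).

It remains to prove iii), where constants may depend on $\rho$. At $J=0$ the hopping preserves the order of the spins. A removed electron leaves a deficit of spin $1/2$ at a fixed label, while the electron itself moves away. We construct an operator that detects this separation.

Let $z_j$ be the spin component $S^z$ of the $j$th electron of chain 1. Call a sequence of translation-invariant ladder states, with $L\to\infty$ and $N/L\to\rho$, *admissible* if:

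(a) $\langle N_2\rangle/L\to0$ and $\limsup\langle h_1\rangle/L\le e(\rho)$;

(b) $L^{-1}\langle\sum_j\Theta_j\rangle-\rho\langle\Theta\rangle_\chi\to0$ for every function $\Theta$ of finitely many consecutive $z_j$. Here $\Theta_j$ runs over its cyclic shifts, and the sum is set to zero if there are too few electrons.

Evolution with $h_1$ preserves these conditions. The states $e^{-iH\tau}\Omega$ are admissible whenever $t_\perp\to0$ and $t_\perp\tau\to0$. For (a), the inequality $|\langle B\rangle|^2\le\langle N_1\rangle\langle N_2\rangle$ gives

$$\langle N_2\rangle\le Nt_\perp^2\tau^2, \tag{18}$$

and energy conservation gives $\langle h_1\rangle\le E_0+t_\perp N$. For (b), $\sum_j\Theta_j$ commutes with $H_0$ and changes by a bounded amount in one transverse hop. Its expectation therefore changes by at most $C_\Theta Lt_\perp\tau$.

On any segment, the densities and hopping terms generate the number-conserving algebra of spinless fermions. By (a), the limiting momentum distribution of these fermions is the Fermi step. A state whose one-body density matrix is a projector is the corresponding Slater state. Thus all local charge observables tend to their Fermi-sea values along an admissible sequence.

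Let $p_u(x)$ be the one-electron propagator. For chain 1 define

$$\hat c_y(u)=e^{ihu}\,c\big(p_{-u}(\cdot-y)\big)\,e^{-ihu},\qquad G(u)=\sum_\sigma\big\langle\hat c_{0\sigma}(u)\psi,\ c_{0\sigma}\psi\big\rangle.$$

We claim that, along every admissible sequence,

$$\limsup|G(u)|\le C(\log u)^{-1/4}\qquad(u\ge2). \tag{19}$$

We may take $u$ large. Put $w=\lceil u^{5/6}\rceil$. The modulus of $p_u(x)$ is that of the Bessel function $\mathcal J_x(2u)$, which is at most $Cu^{-1/2}$ for $|x|\le u$ and exponentially small for $|x|>3u$. Up to an error $Cu^{-1/12}$ in $\ell^2$, we may replace $p_{-u}$ by its restrictions $f_+$ to $w\le x\le3u$ and $f_-$ to $-3u\le x<-w$.

Next, cut the bond immediately to the left of site $-\Lambda$, where $\Lambda$ is a sufficiently large multiple of $u$. By the Lieb–Robinson bound [13], using the cut Hamiltonian $h'$ changes $G(u)$ by an amount exponentially small in $u$. Count the labels from the cut, with $z_j=0$ for missing electrons. Then every $z_j$ commutes with $h'$. Write $\psi_u=e^{-ih'u}\psi$.

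Let $\nu_x$ count the electrons in $[-\Lambda,x)$, and put

$$j_0=\lfloor\rho\Lambda\rfloor,\qquad r=\lceil u^{2/3}\rceil,\qquad M=\lfloor\tfrac1{12}\log_2u\rfloor,\qquad R=2^Mr.$$

Consider the events $|\nu_0-j_0|\le r-2$ in $\psi$, and $\nu_w\ge j_0+R$ and $\nu_{-w}\le j_0-R$ in $\psi_u$. Each count is a spinless one-body observable given by a projector of rank $O(u)$, so its variance in the Fermi sea is $O(u)$. Its mean is $\rho(\Lambda+x)+O(1)$, because the Fermi sea carries no current and the cut is outside the light cone. By Chebyshev's inequality, each event fails with limiting probability at most $Cu^{-1/3}$.

For $a=r,2r,\ldots,2^{M-1}r$, take the trapezoid that equals $1$ for $|j-j_0|\le a$ and $0$ for $|j-j_0|\ge2a$. Let $\varphi_j$ be the average of these $M$ functions. Let $\varphi^-_j=\varphi_{j-1}$, and let $\varphi^\circ_j=\max(\varphi_j,\varphi_{j-1})$, which lengthens the plateau by one label. Define

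$$U=\exp\Big(2\pi i\sum_j\varphi_jz_j\Big),$$

and define $U^-$ and $U^\circ$ similarly. These are twists of Lieb–Schultz–Mattis type, with the multiscale profile used in proofs of number rigidity [14].

Each trapezoid has Fourier transform bounded by $C\min(a,1/ak^2)$. Hence all three profiles have transforms bounded by

$$CM^{-1}\min\big(R,\ |k|^{-1},\ r^{-1}k^{-2}\big).$$

The infrared bound of Kennedy, Lieb and Shastry [15] states that the structure factor of $\chi$ satisfies $S(k)\le C|\tan(k/2)|$, uniformly in even $N$. Use it for $|k|\le\pi/2$, and use $N^{-1}\sum_kS(k)=1/4$ elsewhere. As $N\to\infty$,

$$\Big\|\sum_j\varphi_jz_j\,\chi\Big\|^2\le CM^{-2}\big[1+\log(R/r)\big]\le C/\log u.$$

Thus $\Theta=|U-1|^2$ has expectation at most $C/\log u$ in $\chi$.

To transfer this bound to $\psi$, average over the position of the cut. Each cyclic shift of $\Theta$ is weighted by the length of the gap containing the cut. By (b), gaps of length at most $b$ contribute at most $Cb/\log u$. The cut lies in a longer gap with probability at most $C/b$, by Chebyshev's inequality in the Fermi sea. Choosing $b=\sqrt{\log u}$ gives

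$$\limsup\|(U-1)\psi\|\le C(\log u)^{-1/4}. \tag{20}$$

The same holds for $U^-$ and $U^\circ$. It also holds in $\psi_u$, since the twists commute with $h'$.

Removing the electron with label $j$ lowers all later labels by one. On a basis state we therefore have

$$Uc_x=\begin{cases}c_xU,& j\ge j_0+R,\\ c_xU^-,& j\le j_0-R,\\ -c_xU^\circ,& |j-j_0|<r.\end{cases}$$

The minus sign is $e^{-2\pi iz_j}$. On the three events above, these cases apply to $c(f_+)$, $c(f_-)$ and $c_0$, respectively. Put $\alpha=c(f_\pm)\psi_u$ and $\beta=e^{-ih'u}c_0\psi$. Since $\|c(f_\pm)\|\le1$, Eq. (20) and the probability bounds show that $\|(U-1)\alpha\|$ and $\|(U+1)\beta\|$ are both at most $C(\log u)^{-1/4}$ in the limit. The identity

$$2\langle\alpha,\beta\rangle=\langle\alpha,(U+1)\beta\rangle+\langle(U-1)\alpha,U\beta\rangle$$

now proves Eq. (19).

Define

$$\zeta_T=\sum_\sigma\Big\|\frac1T\int_0^T\hat c_{0\sigma}(u)\psi\,du\Big\|^2.$$

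By translation invariance and unitarity of $p_u$, this is the average over $0\le u'\le u\le T$ of $\mathrm{Re}\,G(u-u')$, evaluated in $e^{-ihu'}\psi$. So along every admissible sequence,

$$\limsup\zeta_T\le C(\log T)^{-1/4}. \tag{21}$$

For $\psi=\Omega$ we have $Z_T=\zeta_TL/N$, which gives Eq. (6).

To pass beyond second order, fix $T$ and let $\rho_2=\langle N_2\rangle/L$. Put

$$\bar B=\frac1T\int_0^TB(u)\,du,\qquad W=-\int_0^T(1-u/T)B(u)\,du.$$

Then $B-\bar B=i[H_0,W]$. By the Lieb–Robinson bound, $W$ and $[B+B^\dagger,W]$ have norms at most $C_TL$. Integrating $\dot\rho_2=-2t_\perp\mathrm{Im}\langle B\rangle/L$ gives, for $\tau=s/t_\perp$ and $s\le1$,

$$\rho_2(\tau)\le\frac{2t_\perp}L\int_0^\tau|\langle\bar B\rangle|\,d\tau'+C_Tt_\perp. \tag{22}$$

If chain 2 evolved freely inside $\bar B$, we would have $\bar B=T^{-1}\int_0^T\sum_yc^\dagger_{2y}\hat c_y(u)\,du$. The expectation of this operator is at most $L\sqrt{\rho_2\zeta_T}$.

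By Eq. (8), the non-free part of $[h_2,c_{2y}]$ is $V_y=X_{2y}(c_{2,y-1}+c_{2,y+1})$, and $V_y=n_{2y}V_yn_{2y}$. In Duhamel's formula, the corrections to free evolution are overlaps $\langle V_y(v)\psi,O\psi\rangle$, where $O$ acts on chain 1 and $\|O\|\le1$. Since $O$ commutes with $n_{2y}(v)$, each is at most $C\langle n_{2y}(v)\rangle=C\rho_2$. Their coefficients have total weight at most $C_TL$. Therefore

$$|\langle\bar B\rangle|/L\le\sqrt{\rho_2\zeta_T}+C_T\rho_2.$$

Inserting this and Eq. (18) in Eq. (22) yields

$$\rho_2(s/t_\perp)\le s^2\sup_{\tau\le s/t_\perp}\sqrt{\zeta_T}+C_Ts^3+C_Tt_\perp.$$

Divide by $s^2$ and take successively $L\to\infty$, $t_\perp\to0$ and $s\to0$. The limit superior is attained along a diagonal sequence, which is admissible. By Eq. (21), the result is at most $C(\log T)^{-1/8}$. Since $T$ is arbitrary and $1-m=2\rho_2L/N$, Eq. (7) follows.

These results suggest different origins for the two oscillations reported in Ref. [2]. Yokoyama and Ogata [16] had observed that the supersymmetric chain resembles a free gas at low density, where the Gutzwiller wave function becomes exact. Equation (4) turns this static observation into a bound on the full dynamics at macroscopic imbalance. It treats integrable and non-integrable supersymmetric chains alike, in line with the argument of Ref. [3] that coherence should not depend on integrability.

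At $J=0$, the ground level for eight electrons with antiperiodic boundary conditions contains both the singlet and the polarized multiplet. Total spin is conserved, so any polarized component contributes an undamped oscillation of reduced amplitude. This would account for the regular but weaker signal at $J=0$, although Ref. [2] does not say which ground state was used. The absence of a quasiparticle pole for the singlet is known from the spectral functions of the infinite-$U$ chain [17], and Eq. (6) is a rigorous counterpart. Equation (7) reaches times of order $1/t_\perp$, which those calculations do not address.

Our statements have limits. Equation (4) is asymptotic in the density and gives no quantitative prediction at the value $\rho=1/2$ of Ref. [2]. In the thermodynamic limit, Eq. (5) concerns second order in $t_\perp$; we have a converse to i) at finite $t_\perp/\rho^2$ only for fixed $N$. Equation (7) excludes the onset of a free oscillation, but it does not show that the imbalance is frozen for every $s$. Whether the coherent weight vanishes throughout $0<J<2$ remains open.
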